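# Berezin–Toeplitz quantization beyond the spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioos, Lu, Ma and Marinescu proved that, on a non-compact manifold, a spectral gap growing linearly in $p$ yields the Bergman kernel expansion and the Berezin–Toeplitz calculus for symbols that are constant at infinity. We show that these two conclusions are equivalent, and we replace the gap by a necessary and sufficient condition. In particular a gap $e^{-o(p)}$ suffices, and this rate is optimal. For arbitrary twisting bundles over arbitrary open subsets of complete polarized Kähler manifolds with Ricci curvature bounded below, we determine exactly where the conclusions hold. We also enlarge the symbol algebra, and remove the injectivity radius hypothesis from the bounded geometry case.

## 1. Introduction

Let $(X,\Theta)$ be a Hermitian manifold of dimension $n$, with volume form $dv=\Theta^n/n!$. Let $L$ and $E$ be Hermitian holomorphic bundles of ranks $1$ and $r$. Put $\omega=\frac{i}{2\pi}R^L$ and $X_+=\{\omega>0\}$. A local *weight* of $L$ is a function $\varphi=-\log|\mathbf l|^2$, where $\mathbf l$ is a holomorphic frame.

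Let $H_p=H^0_{(2)}(X,L^p\otimes E)$, let $P=P_p$ be the orthogonal projection onto $H_p$, and put $T_f=PfP$. Let $\Box=\bar\partial^*\bar\partial$ act on sections, with $\bar\partial$ given its maximal domain. The *spectral gap* is $\lambda_p=\inf(\operatorname{Spec}\Box\setminus\{0\})$. It satisfies
$$\lambda_p\|(1-P)u\|^2\le\|\bar\partial u\|^2 .$$

We study the expansions
$$P(y,y)\sim\sum_{j\ge0}p^{n-j}b_j(y),\tag{1}$$
$$T_fT_g\sim\sum_{j\ge0}p^{-j}T_{C_j(f,g)}.\tag{2}$$
The second is meant in the global operator norm. Throughout, $b_j$ and the bidifferential operators $C_j$ are the standard coefficients of the compact theory. They are local in the data, so they are defined on $X_+$.

### Known results

- Ioos, Lu, Ma and Marinescu [ILMM, Theorem 2.7] assume $X_+=X$ and a linear gap on $(0,1)$-forms, which implies $\lambda_p\ge cp$ for large $p$. They prove (1) on compact sets. For symbols in $C^\infty_{\rm const}=\mathbb C\,\mathrm{Id}+C_c^\infty(X,\operatorname{End}E)$, they prove (2) and $\|T_f\|\ge\|f\|_\infty-Cp^{-1/2}$.
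- The weakest gap condition that I know to give the full expansion is that of Hsiao and Marinescu [HM1, HM2]:
$$\|(1-P)u\|\le Cp^{N}\|\Box u\|\quad\text{for smooth $u$ supported near the point.}\tag{HM}$$
See also [BBS, Remark 3.2]. Condition (HM) is still assumed in the recent work [C2]. Under a local gap $e^{-c\sqrt p}$, Chiang [C1] obtained the leading term of (1).
- Kordyukov [K] and Finski (see [ILMM, Theorem 3.21]) proved (2) for the algebra $C_b^\infty$ of symbols with all derivatives bounded. They assume bounded geometry, including a positive injectivity radius.

### New results

**Theorem A.** *For an open set $U\subset X_+$, the following are equivalent.*

**(a)** *Expansion (1) holds in the $C^\infty$ topology on compact subsets of $U$.*

**(b)** *Expansion (2) holds for all $f,g\in C_c^\infty(U,\operatorname{End}E)$, and $\liminf\|T_f\|>0$ for every such $f\neq0$.*

**(c)** *Each point of $U$ has a neighbourhood $V$ such that, for some $C$ and some $\varepsilon_p=O(p^{-\infty})$,*
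$$\|(1-P)u\|\le Cp^{-1/2}\|\bar\partial u\|+\varepsilon_p\|u\|$$
*for all large $p$ and all $u\in C_c^\infty(V,L^p\otimes E)$.*

**(d)** *The same holds with the weaker inequality*
$$\|(1-P)u\|\le e^{o(p)}\big(\|\bar\partial u\|+\|\Box u\|\big)+\varepsilon_p\|u\|.$$

*If they hold, then (2) holds on $\mathbb C\,\mathrm{Id}+C_c^\infty(U,\operatorname{End}E)$. Moreover $\|T_f\|\ge|f(y)|-C_{f,y}/p$ for every bounded smooth symbol $f$ and every $y\in U$.*

We call such a set $U$ *quantized*. Condition (d) gives the following at once.

**Corollary.** *If $\lambda_p\ge e^{-o(p)}$, then $X_+$ is quantized. So when $X_+=X$, all conclusions of [ILMM, Theorem 2.7] hold.*

For no $\varepsilon>0$ does $\lambda_p\ge ce^{-\varepsilon p}$ suffice (Example 1). Condition (HM) implies (d), but it is not necessary (Example 3).

The second theorem has no spectral hypothesis.

**Theorem B.** *Let $L$ be a positive line bundle on a complex manifold $M$, and let $X\subset M$ be open. Assume one of the following.*

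1. *$M$ has a complete Kähler form $\alpha$ with $\operatorname{Ric}\alpha\ge-C\alpha$ and $C^{-1}\alpha\le\omega\le C\alpha$.*
2. *$M$ is weakly $1$-complete and $X$ is relatively compact in $M$.*

*Let $\Theta$ be any Hermitian metric on $X$, and let $E$ be any Hermitian holomorphic bundle on $X$. Then the largest quantized open subset of $X$ is*
$$G=\{x\in X:\ H_{p_0}\text{ generates }(L^{p_0}\otimes E)_x\text{ for at least one }p_0\}.$$

Here $X$ need not be pseudoconvex, and $\Theta$ and $E$ satisfy no curvature or growth condition. The set $X\setminus G$ is analytic. So if $X$ is connected and $r=1$, a single nonzero $L^2$ holomorphic section of a single power gives (1) and (2) outside a proper analytic set. The theorem applies in cases where $\lambda_p=0$ for every $p$ (Example 2).

The third theorem enlarges the symbol algebra. Suppose $X_+=X$. Let $E'$ be $E$ with its metric multiplied by $\Theta^n/\omega^n$. Use the norms and Chern connections of $\omega$ and $E'$. Fix a smooth function $w\ge1$ such that $w^2\omega$ is complete and $\omega\le w^2\Theta$. Such a function always exists. Let $\mathcal W$ be the algebra of functions generated by
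$$1,\qquad|\nabla^kw|^2,\qquad|\nabla^kR^{TX}|^2,\qquad|\nabla^kR^{E'}|^2\qquad(k\ge0).$$
Call a smooth $\operatorname{End}E$-valued tensor $a$ *admissible* if $\gamma\nabla^ka$ is bounded for all $\gamma\in\mathcal W$ and $k\ge0$. Define
$$\mathcal A=\{f\in C^\infty(X,\operatorname{End}E):\ f\text{ is bounded and }\nabla f\text{ is admissible}\}.$$
This algebra contains $C^\infty_{\rm const}$. If $X$ is non-compact the inclusion is strict, since $\mathcal A$ contains locally finite sums of bumps with sufficiently small coefficients.

**Theorem C.** *Suppose that $X_+=X$ and that $\lambda_p\ge p^{-N_0}$ for large $p$. Then (2) holds for all $f,g\in\mathcal A$, with $C_j(f,g)\in\mathcal A$, and $\|T_f\|\to\|f\|_\infty$.*

*In particular, suppose that $\Theta=\omega$ is complete and that all $\nabla^kR^{TX}$ and $\nabla^kR^E$ are bounded. Then these conclusions hold on $C_b^\infty(X,\operatorname{End}E)$, with no assumption on the injectivity radius.*

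The second statement follows from the first. Indeed $w=1$ gives $\mathcal A=C_b^\infty$, and the Bochner–Kodaira formula gives $\lambda_p\ge cp$.

**Sources of ideas.** We use Tian's peak sections and Agmon's conjugation by exponential weights. The comparison of reproducing kernels in Lemma 2 is in the spirit of Lubinsky's localization argument. Section 5 combines a Fedosov-type recursion with the integration by parts behind Tuynman's formula. Chan, Leung and Li also relate Toeplitz operators to differential operators through Fedosov's method.

## 2. Preliminaries

We write $A\equiv B$ if $\|A-B\|=O(p^{-\infty})$, and we then call $A-B$ *negligible*.

If $s$ is a holomorphic section of $L^p\otimes E$ on an open set $O$, and $K\subset O$ is compact, then
$$\sup_K|\nabla^ls|\le Cp^{(n+l)/2}\|s\|_{L^2(O)}.\tag{3}$$
This follows from Cauchy's estimates on balls of radius $p^{-1/2}$ around $y\in K$, in a frame with weight $O(|z-y|^2)$.

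### The compact case

Let $Y$ be compact and let $L$ be positive on $Y$. Write $\Pi$ for the Bergman projection of $Y$, and put $S_f=\Pi f\Pi$. We use the following facts.

- **(F1)** $S_f(y,y)\sim\sum p^{n-j}b_{j,f}(y)$ in $C^\infty$. Here $b_{j,1}=b_j$, $b_{0,f}=b_0f$ and $b_0=\omega^n/\Theta^n$.
- **(F2)** Outside any neighbourhood of the diagonal, $\Pi(y,y')$ and all its derivatives are $O(p^{-\infty})$.
- **(F3)** Expansion (2) holds, and $\|S_f\|\to\|f\|_\infty$, so the coefficients in (2) are unique. We have $C_0(f,g)=fg$. For scalar symbols, $C_1(f,g)=-\sum\varphi^{\bar kj}\partial_jf\,\partial_{\bar k}g$.
- **(F4)** Given a smooth real function $\rho$, there is $\varepsilon>0$ with the following property. For $|t|\le\varepsilon$, large $p$ and smooth $u$, there is a smooth $v$ with $\bar\partial v=\bar\partial u$ and $\|e^{tp\rho}v\|\le Cp^{-1/2}\|e^{tp\rho}\bar\partial u\|$.

For (F1)–(F3), see [MM1, Chapters 4 and 7] and [MM2]. A general $\Theta$ is reduced to $\omega$ by changing the metric of $E$. Fact (F4) is the Hörmander–Demailly estimate [D] for a small perturbation of the metric of $L$.

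### Compact models

Given $x\in X_+$, choose coordinates centred at $x$ and a weight $\varphi=|z|^2+O(|z|^3)$. Let $\chi$ be a cutoff equal to $1$ near $0$. For small $\delta$, the function
$$\log(1+|z|^2)+\chi(z/\delta)\big(\varphi-\log(1+|z|^2)\big)$$
is a positively curved weight on $\mathcal O(1)\to Y=\mathbb P^n$. Extend $\Theta$ and the locally trivialized Hermitian bundle $E$ to $Y$. The data of $X$ and $Y$ then agree on a coordinate ball $W\ni x$, which we may shrink. We call this a *model at $x$*.

We regard both $P$ and $\Pi$ as orthogonal projections in
$$L^2(X\setminus W)\oplus L^2(W)\oplus L^2(Y\setminus W).$$
For a unit vector $\mathbf e\in(L^p\otimes E)_y$, put
$$k_{\mathbf e}=P(\cdot,y)\mathbf e,\qquad \xi_{\mathbf e}=\Pi(\cdot,y)\mathbf e .$$
These vectors represent $s\mapsto\langle s(y),\mathbf e\rangle$ on the ranges of $P$ and $\Pi$. Their norms are $O(p^{n/2})$, locally uniformly in $y$.

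**Lemma 1.** *Let $O\subset Y$ be open and let $K\subset O$ be compact.*

(i) *For every smooth $u$ supported in $K$, there is a section $u'\in C_c^\infty(O)$ with*
$$\|u-u'\|\le Cp^{-1/2}\|\bar\partial u\|,\qquad\|\bar\partial u'\|+\|\Box u'\|\le Ce^{-cp}\|\bar\partial u\|.$$

(ii) *If $s\in L^2(Y)$ is holomorphic on $O$ and $\|s\|\le1$, then $\langle s,\xi_{\mathbf e}\rangle\equiv\langle s(y),\mathbf e\rangle$, uniformly in $s$, $\mathbf e$ and $y\in K$.*

*Proof.* Choose an open set $O_1$ with $K\subset O_1\Subset O$, and a cutoff $\chi\in C_c^\infty(O)$ equal to $1$ near $\overline{O_1}$. Choose a smooth $\rho:Y\to[0,1]$ that vanishes on $O_1$ and equals $1$ on a neighbourhood $O_2$ of $\operatorname{supp}d\chi$.

(i) Take $v$ from (F4) with $t=\varepsilon$, and put $u'=u-\chi v$. The first bound is immediate. We have $\bar\partial u'=-v\,\bar\partial\chi$. On $O_2$, the section $v$ is holomorphic and has norm at most $Ce^{-\varepsilon p}\|\bar\partial u\|$. The second bound now follows from (3).

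(ii) Apply (F4) to $\chi s$ with $t=-\varepsilon$. This gives $\|e^{-\varepsilon p\rho}v\|\le Ce^{-\varepsilon p}$. So $\tilde s=\chi s-v$ is holomorphic on $Y$, with $\|\tilde s\|\le C$ and $\|s-\tilde s\|_{L^2(O_1)}\le Ce^{-\varepsilon p}$. By (F2), $\xi_{\mathbf e}$ is negligible outside $O_1$. Using (3) in the last step, we get
$$\langle s,\xi_{\mathbf e}\rangle\equiv\langle\tilde s,\xi_{\mathbf e}\rangle=\langle\tilde s(y),\mathbf e\rangle\equiv\langle s(y),\mathbf e\rangle.\qquad\blacksquare$$

The next lemma needs no hypothesis on $X$.

**Lemma 2.** *Uniformly for $y$ in compact subsets of $W$,*
$$P\xi_{\mathbf e}\equiv k_{\mathbf e},\qquad\|\xi_{\mathbf e}-k_{\mathbf e}\|^2\equiv\big\langle(\Pi(y,y)-P(y,y))\mathbf e,\mathbf e\big\rangle.\tag{4}$$
*Moreover $PS_fP\equiv T_f$ for every $f\in C_c^\infty(W,\operatorname{End}E)$.*

*Proof.* For a unit vector $s\in H_p$, apply Lemma 1(ii) to $1_Ws$. It gives $\langle s,\xi_{\mathbf e}\rangle\equiv\langle s,k_{\mathbf e}\rangle$, which is the first relation. Hence $\langle\xi_{\mathbf e},k_{\mathbf e}\rangle\equiv\|k_{\mathbf e}\|^2$, and the second relation follows.

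Extend $\xi_{\mathbf e}$ and $k_{\mathbf e}$ linearly in $\mathbf e$. Then
$$\Pi fu=\int\xi_{(fu)(y)}\,dv(y),\qquad Pfu=\int k_{(fu)(y)}\,dv(y).\tag{5}$$
By Cauchy–Schwarz, $P\Pi f\equiv Pf$. Applying this to $f^*$ and taking adjoints gives $f\Pi P\equiv fP$. So $P\Pi f\Pi P\equiv PfP$. ∎

## 3. Proof of Theorem A

Call $x\in X_+$ *regular* if (1) holds uniformly, in the $C^0$ norm, near $x$. By (F1) and (4), for any model at $x$ this is equivalent to
$$P\xi_{\mathbf e}\equiv\xi_{\mathbf e}\quad\text{uniformly for $y$ in some ball }V\Subset W\text{ around }x.\tag{6}$$
Clearly (a) implies that every point of $U$ is regular, and (c) implies (d). We show that regularity implies all the assertions, and that each of (d) and (b) implies regularity.

### 3.1. Consequences of regularity

Assume that every point of $U$ is regular, and let $V$ be as in (6). Then $k_{\mathbf e}\equiv\xi_{\mathbf e}$ for $y\in V$.

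The kernel $P(y',y)-\Pi(y',y)$ is holomorphic in $y'$, antiholomorphic in $y$, and negligible in $L^2(V\times V)$. By (3), applied in both variables, it is negligible with all derivatives on compact subsets. This gives (a).

By (5), for $f\in C_c^\infty(V,\operatorname{End}E)$ we have
$$Pf\equiv\Pi f,\qquad fP\equiv f\Pi,\qquad T_f\equiv S_f.\tag{7}$$
So for $u$ supported in a smaller ball, $\|Pu-\Pi u\|\le\varepsilon_p\|u\|$ with $\varepsilon_p=O(p^{-\infty})$. Together with (F4) for $t=0$, this gives (c).

To prove (2) for $f,g\in C_c^\infty(U,\operatorname{End}E)$, use a partition of unity to reduce to $g$ supported in one such ball $V$. Take $\eta\in C_c^\infty(V)$ equal to $1$ near $\operatorname{supp}g$. By (7) and (F2), $(1-\eta)Pg\equiv0$. Therefore
$$T_fT_g\equiv T_{\eta f}T_g\equiv S_{\eta f}S_g\sim\sum p^{-j}S_{C_j(f,g)}.$$
Each $S_{C_j(f,g)}$ can be replaced by $T_{C_j(f,g)}$, by (7). Constants can be added to $f$ and $g$, because uniqueness in (F3) gives $C_j(1,g)=C_j(f,1)=0$ for $j\ge1$.

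Finally let $f$ be bounded and smooth, let $y\in V$, and take $\eta\in C_c^\infty(V)$ equal to $1$ near $y$. For unit vectors $\mathbf e,\mathbf e'$ over $y$, (F1) and (F2) give
$$\langle T_fk_{\mathbf e},k_{\mathbf e'}\rangle\equiv\langle S_{\eta f}(y,y)\mathbf e,\mathbf e'\rangle=p^nb_0(y)\big(\langle f(y)\mathbf e,\mathbf e'\rangle+O(1/p)\big).$$
Since $\|k_{\mathbf e}\|^2=p^nb_0(y)(1+O(1/p))$, we get $\|T_f\|\ge|f(y)|-C/p$. This proves (b) and the final assertions of the theorem.

### 3.2. Condition (d) implies regularity

Choose $W$ inside the neighbourhood given by (d), and a ball $V\Subset W$ around $x$. Let $\chi\in C_c^\infty(W)$ equal $1$ near $\overline V$, and put $u=\chi\xi_{\mathbf e}$ for $y\in V$. By (F2), $u\equiv\xi_{\mathbf e}$ and $\bar\partial u\equiv0$. Take $u'$ from Lemma 1(i) with $O=W$, and apply (d) to it:
$$\|(1-P)u\|\le\|u-u'\|+Ce^{o(p)-cp}\|\bar\partial u\|+\varepsilon_p\|u'\|.$$
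The right side is negligible, so (6) holds.

### 3.3. Condition (b) implies regularity

Take a model with $W\subset U$, and a ball $V\Subset W$ around $x$. We show that $P$ almost commutes with the Toeplitz operators of the model, and then use an irreducibility argument.

**Step 1: commutation.** Let $f\in C_c^\infty(W,\operatorname{End}E)$. We have
$$\|(1-P)S_fP\|^2=\|PS_{f^*}S_fP-(PS_{f^*}P)(PS_fP)\|.$$
By (F3) and Lemma 2, the first operator on the right has the expansion $\sum p^{-j}T_{C_j(f^*,f)}$. By Lemma 2 and (b), so does the second. Hence $(1-P)S_fP\equiv0$. Applying this to $f^*$ as well and taking adjoints, we obtain
$$[P,S_f]\equiv0.\tag{8}$$

**Step 2: an uncertainty principle.** Fix $\eta\in C_c^\infty(W,[0,1])$ equal to $1$ near $\overline V$. For $y\in\overline V$ put $g_j=\eta\,(z_j-y_j)$, and define the seminorm
$$N_y(\psi)=\|\psi-S_\eta\psi\|+\sum_{j=1}^n\|S_{\bar g_j}\psi\|.$$
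The $g_j$ range over a bounded subset of a finite-dimensional space. So (F3) and (8) hold for them uniformly in $y$.

**Lemma 3.** *There is $c>0$ such that $N_y(\psi)\ge cp^{-1}\|\psi\|$ for all large $p$, all $y\in\overline V$, and all $\psi\in\operatorname{ran}\Pi$ with $\psi(y)=0$.*

*Proof.* Suppose not. Then along a sequence $p\to\infty$ there are points $y_p\to y_\infty$ and unit vectors $\psi_p\in\operatorname{ran}\Pi$ with $\psi_p(y_p)=0$ and $N_{y_p}(\psi_p)=o(1/p)$. After a linear change of coordinates, $\varphi_{j\bar k}(y_\infty)=\delta_{jk}$.

First, $\int(1-\eta)|\psi_p|^2dv=\langle\psi_p-S_\eta\psi_p,\psi_p\rangle\to0$. Next, apply (F3) to $\|S_{\bar g_j}\psi_p\|^2=\langle S_{g_j}S_{\bar g_j}\psi_p,\psi_p\rangle$ and sum over $j$. This gives
$$p\int\eta^2|z-y_p|^2|\psi_p|^2dv=\int m_p|\psi_p|^2dv+o(1),\qquad m_p=-\sum_jC_1(g_j,\bar g_j).\tag{9}$$
The functions $m_p$ are uniformly bounded, and they equal $\sum_j\varphi^{\bar jj}$ near $\overline V$. So the mass of $|\psi_p|^2dv$ outside $\{|z-y_p|\le Rp^{-1/2}\}$ is at most $CR^{-2}+o(1)$. It follows that the right side of (9) tends to $n$.

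Use frames of $L$ whose weight is the Hermitian Hessian of $\varphi$ at $y_p$ plus $O(|z-y_p|^3)$, and a frame of $E$ that is orthonormal at $y_\infty$. Rescale by $z=y_p+\zeta/\sqrt p$ and normalize. By Montel's theorem, a subsequence converges locally uniformly to an entire map $\Psi:\mathbb C^n\to\mathbb C^r$. The mass bound and Fatou's lemma give
$$\Psi(0)=0,\qquad\int|\Psi|^2e^{-|\zeta|^2}=1,\qquad\int|\zeta|^2|\Psi|^2e^{-|\zeta|^2}\le n.$$
The homogeneous parts $\Psi_d$ are orthogonal for both integrals, and
$$\int|\zeta|^2|\Psi_d|^2e^{-|\zeta|^2}=(n+d)\int|\Psi_d|^2e^{-|\zeta|^2}.$$
Since $\Psi_0=0$, we get $n+1\le n$, a contradiction. ∎

**Step 3: irreducibility.** All estimates in this step are uniform in $y\in V$. Let $\Lambda=\Lambda_y$ be the orthogonal projection onto the span of the $\xi_{\mathbf e}$, with $\mathbf e$ over $y$. By (F1), the map $\mathbf e\mapsto(p^nb_0(y))^{-1/2}\xi_{\mathbf e}$ is an isometry up to $O(1/p)$. In this identification,
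$$\Lambda S_f\Lambda=f(y)+O(1/p).\tag{10}$$

Let $\xi\in\operatorname{ran}\Lambda$ have norm at most $1$. By (F2), $S_\eta\xi\equiv\xi$. For a unit vector $s\in\operatorname{ran}\Pi$, Lemma 1(ii) gives $\langle s,S_{\bar g_j}\xi\rangle=\langle g_js,\xi\rangle\equiv0$, since $g_j(y)=0$. Thus $N_y(\xi)\equiv0$.

By (8), also $N_y(P\xi)\equiv0$. In particular $P\xi\equiv S_\eta P\xi$, so $P\xi\equiv\Pi P\xi$. The section $\psi=(\Pi-\Lambda)P\xi$ vanishes at $y$ and satisfies $N_y(\psi)\equiv0$. Lemma 3 gives $\psi\equiv0$. We have proved
$$P\Lambda\equiv\Lambda P\Lambda=:\pi_y.$$

It follows that $\pi_y^2\equiv\Lambda P^2\Lambda=\pi_y$, and that
$$[\pi_y,\Lambda S_f\Lambda]\equiv\Lambda[P,S_f]\Lambda\equiv0.$$
Let $f$ run over $\eta$ times the matrix units. By (10), the Hermitian matrix $\pi_y$ is within $O(1/p)$ of a scalar. Its eigenvalues are within $O(p^{-\infty})$ of $\{0,1\}$. So there is $\varepsilon_p=O(p^{-\infty})$ such that, for each $y\in V$ and large $p$,
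$$\|\pi_y\|\le\varepsilon_p\qquad\text{or}\qquad\|\Lambda_y-\pi_y\|\le\varepsilon_p.$$
The trace of $\pi_y$ is continuous on the connected set $V$. So for each large $p$, the same alternative holds on all of $V$.

Suppose the first alternative holds for infinitely many $p$. Since $\|P\xi\|^2=\langle\pi_y\xi,\xi\rangle$, (4) shows that $k_{\mathbf e}$ is negligible along those $p$. By (5), $\|T_f\|\to0$ along them for every $f\in C_c^\infty(V)$. This contradicts (b).

So the second alternative holds for all large $p$. Since $\|(1-P)\xi\|^2=\langle(\Lambda_y-\pi_y)\xi,\xi\rangle$, we obtain (6). Theorem A is proved. ∎

## 4. Proof of Theorem B

If (1) holds at $x$, then $P(x,x)$ is invertible for large $p$, so $x\in G$. For the converse we verify (d) on the open set $G$. We do not solve $\bar\partial$ on $X$. Instead we build global sections as polynomials in finitely many bounded sections.

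**Lemma 4.** *Let $x\in X$. For every large $q$ there are bounded holomorphic sections $\sigma_0,\dots,\sigma_n$ of $L^q$ on $X$ with the following properties.*

- *The functions $z_j=\sigma_j/\sigma_0$, $1\le j\le n$, are coordinates centred at $x$.*
- *The function $\phi=-\log|\sigma_0|^2$ has a nondegenerate minimum at $x$, with $\phi(x)=0$.*
- *For every neighbourhood $V$ of $x$, $\sup_{X\setminus V}|\sigma_0|<1$.*

*Proof.* We may assume that $M$ is connected. In this proof, $L^2$ norms refer to $\alpha$ in case 1 and to $\omega$ in case 2. Choose coordinates $\zeta$ centred at $x$, with coordinate balls $B_t$. Choose a frame $\mathbf l$ whose weight satisfies $|\zeta|^2/2\le\varphi\le2|\zeta|^2$ on $B_{2a}\Subset X$. Let $\chi\in C_c^\infty(B_{2a})$ equal $1$ on $B_a$. Put $\zeta_0=1$ and
$$\beta_j=\bar\partial(\chi\zeta_j\mathbf l^q),\qquad 0\le j\le n.$$
These forms are exponentially small in $q$. We claim that there is a continuous function $\tau\ge0$, independent of $q$, with two properties.

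**(I)** For large $q$ there are solutions of $\bar\partial v_j=\beta_j$ with $\|e^\tau v_j\|\le Ce^{-cq}$.

**(II)** Fix a small $r_0>0$. Holomorphic sections $s$ of $L^q$ satisfy
$$|s(y)|\le Ce^{C\sqrt q}\|e^\tau s\|_{L^2(B(y,r_0))}$$
uniformly for $y\in X$, where $B(y,r_0)$ is the geodesic ball.

In case 2, take $\tau=0$ and work on a sublevel set of a plurisubharmonic exhaustion that contains $\overline X$. This set is weakly pseudoconvex, and the Ricci curvature is bounded on it. So (I) is the Hörmander–Demailly estimate [D], and (II) follows from the proof of (3).

In case 1, take $\tau=A\,d(x,\cdot)$ with $A$ large. We have $\Delta|s|^2\ge-C_1q|s|^2$, so $e^{t\sqrt{C_1q}}|s|^2$ is subharmonic on $M\times\mathbb R$. We use the mean value inequality of Li and Schoen [LS]. It bounds a nonnegative subharmonic function at the centre of a ball by a constant times its average over the ball. The constant depends only on the dimension, the radius and a lower Ricci bound. Therefore
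$$|s(y)|^2\le\frac{Ce^{C\sqrt q}}{\operatorname{vol}B(y,r_0/2)}\int_{B(y,r_0)}|s|^2.$$
By the Bishop–Gromov inequality, $\operatorname{vol}B(y,r_0/2)\ge ce^{-A_0d(x,y)}$, where $A_0$ depends only on $n$ and the Ricci bound. This gives (II) when $2A\ge A_0$.

For (I), consider the self-adjoint operator $\mathcal D=\bar\partial+\bar\partial^*$ on $L^q$-valued $(0,\bullet)$-forms. The Bochner–Kodaira formula and completeness give $\|\mathcal D\gamma\|^2\ge cq\|\gamma\|^2$ on odd forms. So $\mathcal D$, as a map from even to odd forms, has a right inverse $J$ of norm $O(q^{-1/2})$. Since $\tau$ is Lipschitz, $e^\tau\mathcal De^{-\tau}=\mathcal D+B$ with $B$ bounded independently of $q$. For large $q$, put
$$\gamma=e^{-\tau}J(1+BJ)^{-1}e^\tau\beta_j.$$
Then $\gamma\in\operatorname{Dom}\mathcal D$, $\mathcal D\gamma=\beta_j$ and $\|e^\tau\gamma\|\le Ce^{-cq}$. In degree one, the equation reads $\bar\partial\gamma_0+\bar\partial^*\gamma_2=\beta_j$. So $\bar\partial^*\gamma_2$ lies in $\ker\bar\partial$. It is also orthogonal to $\ker\bar\partial$, so it vanishes. Thus $v_j=\gamma_0$ satisfies (I), and the claim is proved.

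Now put $\sigma_j=\chi\zeta_j\mathbf l^q-v_j$. Fix $\delta<a/2$ so small that $\varphi\le c$ on $B_{2\delta}$, with $c$ as in (I). Cauchy's estimates give
$$\sigma_j/\mathbf l^q=\zeta_j+O(e^{-cq/2})\quad\text{in }C^2(B_\delta).$$
The $L^2$ norm of $e^\tau\sigma_j$ outside $B_{\delta/2}$ is exponentially small. So (II), with $r_0$ small, gives $\sup_{X\setminus B_\delta}|\sigma_j|\to0$.

Finally replace the $\sigma_j$ by linear combinations, with matrix $I+O(e^{-cq/2})$, whose $1$-jets at $x$ are exactly those of $\zeta_j\mathbf l^q$. Then on $B_\delta$,
$$\phi=q\varphi+O(e^{-cq/2})|\zeta|^2\ge q|\zeta|^2/4.$$
All three properties follow. ∎

Let $x\in G$. Multiplying by the sections $\sigma_0$ of Lemma 4, we see that $H_{p_1}$ generates the fibre at $x$ for every large $p_1$. Now fix $q$ and $\sigma_0,\dots,\sigma_n$. Since there are finitely many residue classes modulo $q$, it suffices to prove (d) for $p=p_1+mq$, with $p_1$ fixed and large and $m\to\infty$.

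Choose $t_1,\dots,t_r\in H_{p_1}$ forming a frame at $x$. Let $V_R\Subset X$ be a small ball $\{|z|<R\}$ in the chart $z$ at $x$, such that on $\overline{V_R}$ the $t_i$ form a frame and the real Hessian of $\phi$ is positive definite. For $|y|\le\varrho<R$ put $\ell_y(z)=\sum_j\partial_j\phi(y)(z_j-y_j)$, and define on $\mathbb C^n$
$$\psi(z)=\max_{|y|\le\varrho}\big(\phi(y)+\log|1+2\ell_y(z)|\big).$$
This function is nonnegative, continuous and plurisubharmonic. For $z\in V_R$ we have
$$\phi(z)\ge\phi(y)+2\operatorname{Re}\ell_y(z)+c|z-y|^2.$$
We also have $\log|1+2\ell|\le2\operatorname{Re}\ell+2|\ell|^2$ and $|\ell_y(z)|\le C\varrho|z-y|$. So, given $\varepsilon>0$, every sufficiently small $\varrho$ satisfies
$$\psi\le\phi\ \text{ on }V_R,\qquad\psi=\phi\ \text{ on }V_\varrho,\qquad e^{\psi}\le1+\varepsilon(1+|z|)\ \text{ on }\mathbb C^n.\tag{11}$$
Write $\sigma'=(\sigma_1,\dots,\sigma_n)$. Fix $\varepsilon$, and then $\varrho$, so that
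$$\theta:=\sup_{X\setminus V_R}\big((1+2\varepsilon)|\sigma_0|+\varepsilon|\sigma'|\big)<1.$$

Let $u=\sum u_i\sigma_0^mt_i$ with $u_i\in C_c^\infty(V_\varrho)$. By Hörmander's theorem [H, Theorem 4.4.2], there are solutions of $\bar\partial v_i=\bar\partial u_i$ on $\mathbb C^n$ with
$$\int_{\mathbb C^n}\frac{|v_i|^2e^{-m\psi}}{(1+|z|^2)^2}\le\int_{\mathbb C^n}|\bar\partial u_i|^2e^{-m\psi}\le C\|\bar\partial u\|^2.\tag{12}$$
The functions $F_i=u_i-v_i$ are entire. Put $I=\|u\|^2+\|\bar\partial u\|^2$. For $m\ge4$, the mean value inequality on unit balls, together with (11) and (12), gives
$$|F_i(z)|^2\le CI(2+|z|)^4\big(1+\varepsilon(2+|z|)\big)^m\le C'I\big(1+2\varepsilon+\varepsilon|z|\big)^{2m}.$$
So $F_i$ is a polynomial of degree at most $m$. Its homogenization $\tilde F_i$ of degree $m$ satisfies
$$|\tilde F_i(Z_0,Z')|^2\le C'I\big((1+2\varepsilon)|Z_0|+\varepsilon|Z'|\big)^{2m}.$$

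Set $s=\sum_i\tilde F_i(\sigma_0,\sigma')\,t_i$. The $\sigma_j$ are bounded and the $t_i$ are in $L^2$, so $s\in H_p$ and
$$\|s\|_{L^2(X\setminus V_R)}^2\le C\theta^{2m}I.$$
On $V_R$ we have $u-s=\sum v_i\sigma_0^mt_i$. By (11) and (12), its norm there is at most $C\|\bar\partial u\|$. Therefore
$$\|(1-P)u\|\le\|u-s\|\le C\|\bar\partial u\|+C\theta^m\|u\|.$$
This is (d), and Theorem B follows from Theorem A. ∎

## 5. Proof of Theorem C

The limit $\|T_f\|\to\|f\|_\infty$ follows from Theorem A. To prove (2), we approximate $T_g$ on $H_p$ by a differential operator.

We use the Kähler metric $\varphi_{j\bar k}$, the bundle $E'$ and the summation convention. By the choice of $E'$, the $L^2$ product of sections is computed with the volume form $\omega^n/n!$.

Every derivative of an element of $\mathcal W$ is bounded in norm by an element of $\mathcal W$. So admissible tensors are stable under covariant differentiation and contraction. They are also stable under multiplication by elements of $\mathcal W$, by elements of $\mathcal A$, and by the curvature tensors and their derivatives.

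### 5.1. Derivatives of holomorphic sections

Let $D=\nabla^{1,0}$, and let $s$ be a local holomorphic section of $L^p\otimes E$. The tensor $D^js=(s_{i_1\dots i_j})$ is symmetric, because the metric is Kähler and all curvatures have type $(1,1)$. The contribution of $L^p$ to $[\nabla_{\bar k},\nabla_i]$ is $-p\varphi_{i\bar k}$. Commuting derivatives gives, by induction on $j$,
$$\nabla_{\bar k}s_{i_1\dots i_j}=-p\sum_{l=1}^j\varphi_{i_l\bar k}\,s_{i_1\dots\widehat{i_l}\dots i_j}+\sum_{l<j}(R_{j,l}\cdot D^ls)_{\bar k\,i_1\dots i_j}.\tag{13}$$
The tensors $R_{j,l}$ are independent of $p$. They are built from $R^{TX}$, $R^{E'}$ and their covariant derivatives.

Since $w^2\omega$ is complete, there are cutoffs $\chi_\nu\in C_c^\infty(X,[0,1])$ with $\chi_\nu\to1$ and $|d\chi_\nu|\le w/\nu$.

**Lemma 5.** *If $a$ is admissible, then $\big\||a|\,D^js\big\|\le C_{a,j}\,p^{j/2}\|s\|$ for all $s\in H_p$.*

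*Proof.* We argue by induction on $j$, for all admissible $a$ at once. The case $j=0$ is clear. Let $\|s\|=1$, $t=D^{j-1}s$ and $I=\int\chi_\nu^2|a|^2|Dt|^2$. Integration by parts gives
$$I=-\int\varphi^{\bar ki}\partial_{\bar k}(\chi_\nu^2|a|^2)\langle\nabla_it,t\rangle-\int\chi_\nu^2|a|^2\varphi^{\bar ki}\langle\nabla_{\bar k}\nabla_it,t\rangle.$$
By the induction hypothesis, the first term is at most
$$CI^{1/2}\big(\||w^2a|\,t\|+\||\nabla a|\,t\|\big)\le CI^{1/2}p^{(j-1)/2}.$$
Choose $\gamma\in\mathcal W$ with $|R_{j,l}|\le\gamma$ for all $l<j$. By (13), the second term is at most
$$Cp\,\||a|\,t\|^2+C\,\||a|\,t\|\sum_{l<j}\||\gamma a|\,D^ls\|\le Cp^j.$$
Hence $I\le Cp^j$, uniformly in $\nu$. Let $\nu\to\infty$. ∎

### 5.2. A symbol calculus

An *expression* is a finite sum
$$B(s)=\sum_{k\in\mathbb Z,\ j\ge0}p^{-k}\,a_{k,j}\cdot D^js .$$
Here each $a_{k,j}$ is an admissible tensor independent of $p$. It is symmetric in the $j$ indices contracted with $D^js$, and it may take values in $(0,q)$-forms.

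The action of $B$ on local holomorphic sections, for all $p$, determines its coefficients. Indeed, finitely many of the symmetric tensors $D^js$ can be prescribed freely at a point.

We say that $B$ has *order $\le\mu$* if $j-2k\le\mu$ in every term. By Lemma 5, this implies
$$\|wB(s)\|\le Cp^{\mu/2}\|s\|\qquad(s\in H_p).\tag{14}$$
View $a_{k,j}$ as a homogeneous polynomial of degree $j$ in a $(1,0)$-covector $\zeta$, and define the symbol
$$[B]_\mu=\sum_{j-2k=\mu}a_{k,j}(\zeta).$$
If this symbol vanishes, then $B$ has order $\le\mu-1$.

On $(0,1)$-forms put $\vartheta\beta=-\varphi^{\bar ki}\nabla_i\beta_{\bar k}$. By (13) and the Leibniz rule, $\bar\partial$ and $\vartheta$ map expressions of order $\le\mu$ to expressions of order $\le\mu+1$, and
$$[\bar\partial B]_{\mu+1}=-\delta[B]_\mu,\qquad[\vartheta B]_{\mu+1}=-\iota[B]_\mu,\tag{15}$$
where
$$\delta=\varphi_{i\bar k}\,d\bar z^k\wedge\frac{\partial}{\partial\zeta_i},\qquad\iota a=\varphi^{\bar ki}\zeta_i\,a_{\bar k}.$$
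Suppose that $a$ is a $(0,1)$-form, homogeneous of degree $j$ in $\zeta$, with $\delta a=0$. Then Euler's identity gives
$$\delta\iota a=(j+1)a.\tag{16}$$

Let $B$ be an expression with values in $(0,1)$-forms, and let $s,t\in H_p$. Since $\bar\partial t=0$, integration by parts gives
$$|\langle\vartheta B(s),\chi_\nu t\rangle|\le C\nu^{-1}\|wB(s)\|\,\|t\|.$$
Letting $\nu\to\infty$, we get
$$P\vartheta B(s)=0.\tag{17}$$
Apply this to $B_{\bar k}=\varphi_{i\bar k}\,a^{ii_2\dots i_j}s_{i_2\dots i_j}$ and iterate. We obtain
$$P(a\cdot D^js)=T_cs,\qquad c=(-1)^j\nabla_{i_1}\cdots\nabla_{i_j}a^{i_1\dots i_j},\tag{18}$$
and $c$ is admissible.

### 5.3. The recursion

Let $g\in\mathcal A$. We construct expressions $A_m$, with values in $(0,1)$-forms, such that
$$B_m(s):=\bar\partial\big(gs-\vartheta A_m(s)\big)$$
has order $\le-m$. Start with $A_0=0$, so that $B_0(s)=(\bar\partial g)s$.

Suppose that $A_m$ has been constructed, and let $a_{k,j}$ be the coefficients of $B_m$. Since $\bar\partial B_m=0$, (15) gives $\delta a_{k,j}=0$ whenever $j-2k=-m$. Put
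$$A_{m+1}(s)=A_m(s)+\sum_{j-2k=-m}\frac{p^{-k-1}}{j+1}\,a_{k,j}\cdot D^js .$$
The added term has order $\le-m-2$. By (15) and (16), $[B_{m+1}]_{-m}=0$, so $B_{m+1}$ has order $\le-m-1$. Note that the added term contains only powers $p^{-l}$ with $l\ge1+m/2$.

For $s\in H_p$, put $u=gs-\vartheta A_m(s)$. By (17), $Pu=T_gs$. Since $\omega\le w^2\Theta$, (14) bounds the norm of $\bar\partial u=B_m(s)$ with respect to $\Theta$ by $Cp^{-m/2}\|s\|$. The gap hypothesis then gives
$$\|u-T_gs\|\le Cp^{(N_0-m)/2}\|s\|.$$

Now apply $Pf$, with $f\in\mathcal A$. Since $f\vartheta A_m$ is an expression, (18) yields, in operator norm,
$$T_fT_g=T_{fg}+\sum_{l\ge1}p^{-l}T_{c_{l,m}}+O(p^{(N_0-m)/2}).$$
The sum is finite and each $c_{l,m}$ is admissible. For $m\ge2l$, the coefficient $c_{l,m}=c_l$ is independent of $m$. As $m$ is arbitrary,
$$T_fT_g\sim T_{fg}+\sum_{l\ge1}p^{-l}T_{c_l}.$$

It remains to identify $c_l$. Its value at a point depends only on the germs of $f$, $g$ and the geometric data. The argument above also applies to a compact model at that point, where every smooth tensor is admissible and (F4) supplies the gap. Uniqueness in (F3) then gives $c_l=C_l(f,g)$. Theorem C is proved. ∎

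## 6. Examples

**Example 1: the rate $e^{-o(p)}$ is optimal.** Let $X$ be the unit disc with its Poincaré metric. Let $E$ be trivial, and give the trivial bundle $L$ the weight $\varepsilon|z|^2$. Then $L$ is positive.

The hyperbolic Laplacian is bounded below by a positive constant. So without the weight, $\|\bar\partial u\|^2\ge c\|u\|^2$ for compactly supported $u$. By completeness, this holds for all $u$ in the domain of $\bar\partial$. The weight factor lies between $e^{-\varepsilon p}$ and $1$. Hence $\lambda_p\ge ce^{-\varepsilon p}$ and $H_p=0$ for all $p$. No nonempty open set is quantized.

**Example 2: quantization with $\lambda_p=0$.** Let $X=\mathbb C$, with the Euclidean metric and the weight $|z|^2$. Give the trivial line bundle $E$ a smooth metric $0<\rho\le1$ such that
$$\rho=\exp\big(-j(|z-5j|^2-1)^2\big)\quad\text{on }\{|z-5j|<2\},\qquad j\ge1.$$
Since $1\in H_1$, Theorem B shows that $\mathbb C$ is quantized.

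Let $\chi\in C_c^\infty((0,2))$ equal $1$ near $1$, and put
$$u_j=\chi(|z-5j|)\,\frac{e^{5jpz}}{z-5j}.$$
The function $|e^{5jpz}|^2e^{-p|z|^2}\rho$ is radial about $5j$ on this disc, so $u_j\perp H_p$. For fixed $p$, the mass of $u_j$ concentrates on the circle $|z-5j|=1$ as $j\to\infty$, so $\|\bar\partial u_j\|/\|u_j\|\to0$. Hence $\lambda_p=0$ for every $p$.

**Example 3: (HM) is not necessary.** In $\mathbb C^2$, let $K$ be the closed unit ball centred at $(3,0)$. Put $t=\operatorname{Re}z_1$ and
$$\Omega=\mathbb C^2\setminus K,\qquad T=\{0<t<5,\ (\operatorname{Im}z_1)^2+|z_2|^2<1/4\}.$$
Form $X$ by gluing disjoint copies of $\Omega$ and $T$ along $(T\setminus K)\cap\{t>3\}$. This set is a component of $T\cap\Omega$, so $X$ is a connected Hausdorff manifold.

Use the Euclidean metric and trivial line bundles. On $\Omega$, give $L$ the weight $|z|^2$ and $E$ the metric $1$. On $T$, give $L$ the weight $|z|^2+\beta(t)$ and $E$ the metric $\rho(t)$. Here $\beta\ge0$ is small in $C^2$, $0<\rho\le1$, and
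$$\beta=\varepsilon t,\quad\rho=e^{-1/t}\quad(t\le1),\qquad\qquad\beta=0,\quad\rho=1\quad(t\ge3).$$
Then $L$ is positive on $X$.

Let $u$ be supported in the unit ball $V\subset\Omega$. By Hörmander's estimate on $\mathbb C^2$, $u=F+v$ with $F$ entire and $\|v\|\le Cp^{-1/2}\|\bar\partial u\|$, for the weight $p|z|^2$. Pull $F$ back to $X$. Since $e^{-1/t-\varepsilon pt}\le e^{-2\sqrt{\varepsilon p}}$, we get
$$\|u-F\|_{L^2(X)}\le Cp^{-1/2}\|\bar\partial u\|+e^{-\sqrt{\varepsilon p}}\|u\|.$$
So $V$ is quantized.

Suppose that (HM) held near $0\in V$. Apply it to a cutoff $\chi$ equal to $1$ near $0$. Then $F=P\chi$ satisfies $\|F-\chi\|\le Ce^{-cp}$. By (3), $|F|\ge1/2$ on a fixed ball $\{|z|<\delta\}\subset V$ for large $p$. By Hartogs' theorem and the identity theorem, $F$ is the pullback of a single entire function. Hence
$$\|F-\chi\|^2\ge\frac14\int_{T\cap\{|z|<\delta\}}e^{-1/t-\varepsilon pt-p|z|^2}\,dv\ge e^{-C\sqrt p}.$$
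This is a contradiction. The same argument shows that the term $\varepsilon_p\|u\|$ cannot be dropped from (c) or (d).

## References

- **[BBS]** R. Berman, B. Berndtsson, J. Sjöstrand, *A direct approach to Bergman kernel asymptotics for positive line bundles*, Ark. Mat. 46 (2008); arXiv:math/0506367.
- **[C1]** Y.-L. Chiang, *Semi-classical asymptotics of Bergman and spectral kernels for $(0,q)$-forms*, Bull. Inst. Math. Acad. Sin. (N.S.) 18 (2023), 299–364.
- **[C2]** Y.-L. Chiang, *Bergman kernel asymptotics for semipositive line bundles near curvature-degenerate points*, arXiv:2609.24869.
- **[D]** J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982).
- **[H]** L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.
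- **[HM1]** C.-Y. Hsiao, G. Marinescu, *Asymptotics of spectral function of lower energy forms and Bergman kernel of semi-positive and big line bundles*, Comm. Anal. Geom. 22 (2014); arXiv:1112.5464.
- **[HM2]** C.-Y. Hsiao, G. Marinescu, *Berezin–Toeplitz quantization for lower energy forms*, Comm. Partial Differential Equations 42 (2017); arXiv:1411.6654.
- **[ILMM]** L. Ioos, W. Lu, X. Ma, G. Marinescu, *Berezin–Toeplitz quantization of non-compact manifolds*, arXiv:2605.19079.
- **[K]** Yu. A. Kordyukov, *Berezin–Toeplitz quantization on symplectic manifolds of bounded geometry*, arXiv:2105.11185.
- **[LS]** P. Li, R. Schoen, *$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds*, Acta Math. 153 (1984).
- **[MM1]** X. Ma, G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Birkhäuser, 2007.
- **[MM2]** X. Ma, G. Marinescu, *Berezin–Toeplitz quantization on Kähler manifolds*, J. Reine Angew. Math. 662 (2012); arXiv:1009.4405.
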